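\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bd}{\mathbf{d}}

\title{Local integrable structures of second-order equations
in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all local recursion, symplectic and Hamiltonian operators, of any
order, for non-linearizable scalar second-order equations whose symbol has
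rank at least three. We give contact normal forms of the equations that carry
them.
\end{abstract}

\section*{Introduction}

When a partial differential equation is tested for integrability, one usually
looks for recursion, symplectic and Hamiltonian operators. Krasil'shchik,
Verbovetsky and Vitolo~\cite{KVV} showed how to find all of them without
passing to an evolutionary form: one solves the linearized equation, or its
adjoint, on the tangent or the cotangent covering. Their multidimensional
examples are the Hamiltonian operator $D_x^2$ of the Kadomtsev--Petviashvili
(KP) equation and two operators of the Pleba\'nski equation. The method leaves
two questions open:
\begin{itemize}
\item the linear equations are solved within an ansatz, so the resulting list
  is not known to be complete;
\item equations are treated one at a time, so it is not known which equations
  carry a structure.
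\end{itemize}

We answer both questions for the local operators of scalar second-order
equations whose symbol has rank at least three. This class contains the
dispersionless KP, Boyer--Finley, Pavlov, Veronese web and heavenly equations.
Suppose that such an equation is not linearizable by a contact transformation
and has a local Hamiltonian or symplectic operator. We prove that, up to a
contact transformation, it is of one of three mutually exclusive types:
\begin{itemize}
\item an Euler--Lagrange equation, with both operators equal to $1$;
\item $Au+f(x,Bu)=0$, where $A^*B=B^*A$, with the symplectic operator $B$ and
  no Hamiltonian one;
\item $Au+Bf(x,u)=0$, where $AB^*=BA^*$, with the Hamiltonian operator $B^*$
  and no symplectic one.
\end{itemize}
Here $A$ and $B$ are linear second-order operators with coefficients depending
on $x$ only. For a nondegenerate symbol the operator is unique up to a
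constant factor. In particular, there are no local bi-Hamiltonian equations in
the class other than linearizable ones.

Several earlier results are close to ours. Zakharov and
Konopelchenko~\cite{ZK} used expansions in powers of the field to show that
multidimensional evolution equations have no regular recursion operators. The
use of three-wave resonances below goes back to their work, and our statement
on recursion operators is a jet-space version of theirs. Symbol arguments of
Gessler~\cite{Ge} show that the Jacobi and closedness conditions often hold
automatically, see~\cite{KKV}; Krasil'shchik~\cite{Kr1} gave examples in which
the Jacobi condition fails. Symplectic operators of order zero are variational
multipliers, studied for quasilinear second-order equations by Anderson and
Duchamp~\cite{AD}. Fels and Ya\c{s}ar~\cite{FY} treated operators of positive
order for evolution equations in two variables. Multidimensional Hamiltonian
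operators of a prescribed form are studied in~\cite{FLS,HC}. To our knowledge,
the order bound, the uniqueness and the two normal forms are new.

The result is stated in Sec.~\ref{s:eq}. Its proof rests on the second
variation of the equation taken modulo the linearization, an analogue of the
Atiyah class, cf.~\cite{Ka}. An operator of positive order forces this class
to factor (Sec.~\ref{s:symb} and~\ref{s:var}). The factorization yields a flat
connection, and the connection yields the contact transformation
(Sec.~\ref{s:conn}). Sec.~\ref{s:rec}--\ref{s:ham} deal with the individual
structures. The dispersionless KP equation serves as a running example.

\section{Equations and their coverings}\label{s:eq}

We use the language of~\cite{Bo,KVV}. All functions are real analytic, and
summation over repeated indices is understood. Let $\cE\subset J^\infty(n,1)$
be the infinite prolongation of
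\begin{equation}\label{e:F}
  F(x,u,u_i,u_{ij})=0,\qquad x=(x^1,\dots,x^n).
\end{equation}
Its symbol is the quadratic form
\[
  P(\xi)=\sum_{|\sigma|=2}\frac{\partial F}{\partial u_\sigma}\,\xi^\sigma
        =\langle\xi,\xi\rangle .
\]
\emph{Throughout the paper $P$ has rank at least three on $\cE$.} Thus $n\ge3$
and $P$ is absolutely irreducible. The signature plays no role.

After a linear change of $x$, equation~\eqref{e:F} can be solved for $u_{nn}$.
We work in a connected neighbourhood in $\cE$ where $x$ and the $u_\sigma$
with at most one index $n$ are internal coordinates. Let $\cF$ be the field of
fractions of the ring of functions on it. A statement holds
\emph{generically} if it holds near every point of an open dense subset.
Shrinking the neighbourhood only enlarges the field $\cF$.

Let $\cD$ be the ring of operators in total derivatives with coefficients in
$\cF$. Products in $\cD$ are compositions, and the symbol of an operator means
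its principal symbol in $\cF[\xi]$. The linearization $\ell=\ell_\cE$ and its
adjoint $\ell^*$ both have the symbol $P$. The fiberwise linear functions on
the tangent covering $\ell q=0$ and on the cotangent covering $\ell^*p=0$ form
the modules
\[
  M=\cD q=\cD/\cD\ell,\qquad \hat M=\cD p=\cD/\cD\ell^*.
\]
For $\Delta,\Delta'\in\{\ell,\ell^*\}$, let $\cA(\Delta,\Delta')$ be the kernel
of $\Delta'$ in $\cD/\cD\Delta$. It consists of the operators $C$, taken
modulo $\cD\Delta$, such that
\begin{equation}\label{e:int}
  \Delta' C=\tilde C\Delta\quad\text{for some }\tilde C\in\cD .
\end{equation}
The local part of the method of~\cite{KVV} is the computation of
\[
  \cR=\cA(\ell,\ell),\quad \cS=\cA(\ell,\ell^*),\quad
  \cH=\cA(\ell^*,\ell),\quad \bar\cR=\cA(\ell^*,\ell^*).
\]
Elements of $\cR$ and $\bar\cR$ are recursion operators for symmetries and
cosymmetries. An operator in $\cS$ is a \emph{symplectic structure} if
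$\tilde C=C^*$ and the corresponding variational $2$-form is closed. An
operator in $\cH$ is a \emph{Hamiltonian structure} if $\tilde C=C^*$ and its
Schouten bracket with itself vanishes.

Every nonzero class has a \emph{reduced} representative $C$, that is, one
whose symbol $c$ is not divisible by $P$. The order of $C$ is called the
\emph{order} of the class. By~\eqref{e:int}, $\tilde C$ has the same symbol
$c$. The map $C\mapsto\tilde C^*$ preserves the order, takes each of $\cS$ and
$\cH$ to itself, and interchanges $\cR$ and $\bar\cR$.

We identify $M$ with the module of Cartan forms, so that $q=du-u_i\,dx^i$ and
$q_\sigma=D_\sigma q$. The de~Rham differential splits as
$d=dx^i\wedge D_i+\delta$, where $\delta f=\ell_f(q)$ and $\delta q_\sigma=0$.
The vertical part $\delta$ commutes with the $D_i$. One has $\delta f=0$ if
and only if $f=f(x)$, and $\delta f\in\cF q$ if and only if $f=f(x,u)$.

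A contact transformation changes neither $\cD$ nor $M$, and multiplies $q$ by
a function. Hence it multiplies $\ell$ on both sides by functions. It also
conjugates the operation $*$ by a Jacobian. So the four spaces and the orders
are preserved, each $C$ being multiplied on both sides by functions. We call
$\cE$ \emph{linearizable} if near some point it is contact equivalent to a
linear, possibly inhomogeneous, equation.

Finally, consider the field $\cZ=\{\nu\in\cF\mid \ell\nu=\nu\ell\}$. If $P$ is
nondegenerate, then $\cZ=\mathbb R$. Indeed, the first-order part of
$[\ell,\nu]$ gives $D_i\nu=0$ for all $i$. Then $D_i\delta\nu=0$, and
$\delta\nu=0$ because $D_i$ raises the order of every nonzero element of $M$.

\begin{theorem}\label{t:main}
Let $\cE$ be non-linearizable.
\begin{enumerate}
\item[\rm(a)] $\cR=\bar\cR=\cZ$.
\item[\rm(b)] Each of $\cS$ and $\cH$ has dimension at most one over $\cZ$.
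  Their nonzero elements have order $0$ or $2$, and the reduced
  representatives are symplectic and Hamiltonian structures, respectively.
\item[\rm(c)] If one of $\cS$, $\cH$ has an element of order $0$, then so does
  the other, and $\cE$ is generically an Euler--Lagrange equation.
\item[\rm(d)] If $C\in\cS$ has order $2$, then $\cH=0$. Generically, a contact
  transformation brings $\cE$ and $C$ to the form
  \begin{equation}\label{e:S}
    Au+f(x,Bu)=0,\qquad A^*B=B^*A,\qquad C=B.
  \end{equation}
\item[\rm(e)] If $C\in\cH$ has order $2$, then $\cS=0$. Generically, a contact
  transformation brings $\cE$ and $C$ to the form
  \begin{equation}\label{e:H}
    Au+Bf(x,u)=0,\qquad AB^*=BA^*,\qquad C=B^*.
  \end{equation}
\end{enumerate}
In \textup{(d)} and \textup{(e)}, $A$ and $B$ are second-order operators with
linearly independent symbols and with coefficients depending on $x$ only, and
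$f$ is not affine in its last argument. Conversely, every such
equation~\eqref{e:S} or~\eqref{e:H} with a symbol of rank at least three is
non-linearizable and carries the indicated structure.
\end{theorem}

\begin{example}\label{x:dkp}
The dispersionless KP (dKP) equation
\begin{equation}\label{e:dkp}
  u_{yy}-u_{tx}+uu_{xx}+u_x^2=0
\end{equation}
has $\ell=D_y^2-D_tD_x+D_x^2\circ u$. Its symbol
$P=\xi_y^2-\xi_t\xi_x+u\xi_x^2$ is nondegenerate.
\end{example}

\section{Symbols of trilinear forms}\label{s:symb}

Tensor products are taken over $\cF$ and are filtered by the total order. The
$D_i$ act on them by the Leibniz rule. The graded ring of $M$, and of
$\hat M$, is $\cF[\xi]/(P)$. Since $P$ is absolutely irreducible, the graded
ring of a tensor product of such modules is a domain. An operator with the
symbol $e$ acts on this ring as multiplication by $e(\xi+\eta+\cdots)$, with
one variable for each factor. If there are at least two factors, then
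$P(\xi+\eta+\cdots)$ is a nonzero element. Therefore
\begin{equation}\label{e:inj}
  \text{$\ell$ and $\ell^*$ are injective on any product of two or more
  factors $M$, $\hat M$.}
\end{equation}

\begin{remark}\label{r:auto}
If $C\in\cH$ and $\tilde C=C^*$, the Schouten bracket of $C$ with itself is an
element of $\hat M\otimes\hat M$ annihilated by $\ell$, see~\cite{KKVV}.
Likewise, the differential of a variational $2$-form is an element of
$M\otimes M$ annihilated by $\ell^*$. By~\eqref{e:inj} both vanish. This is
the argument of~\cite{Ge,KKV}. So $\tilde C=C^*$ is the only condition that
remains to be checked in Theorem~\ref{t:main}(b).
\end{remark}

Put $\zeta=-\xi-\eta$ and
\[
  \cO=\cF[\xi,\eta]/\bigl(P(\xi),P(\eta),P(\zeta)\bigr)
     =\cF[\xi,\eta]/\bigl(P(\xi),P(\eta),\langle\xi,\eta\rangle\bigr).
\]
This ring is bigraded by the degrees in $\xi$ and $\eta$. Permutations of
$\xi$, $\eta$, $\zeta$ act on it, so it is also bigraded by the degrees in
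$\xi$ and $\zeta$. Each substitution $\eta=t\xi$, $t\in\mathbb R$, maps it to
$\cF[\xi]/(P)$.

\begin{lemma}\label{l:alg}
Let $c$ be a homogeneous polynomial not divisible by $P$.
\begin{enumerate}
\item[\rm(i)] None of $c(\xi)$, $c(\eta)$, $c(\zeta)$ is a zero divisor in
  $\cO$. If $\deg c>0$, then $\langle\xi,\eta\rangle$ is not a zero divisor
  modulo $P(\xi)$, $c(\xi)$, $P(\eta)$.
\item[\rm(ii)] If $f$ is homogeneous and $f(\xi)c(\eta)=c(\xi)f(\eta)$ in
  $\cO$, then $f\equiv\lambda c\pmod P$ for some $\lambda\in\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may pass to the algebraic closure of $\cF$. Let $\mathcal V$ be the cone
$P=0$.

(i) We may assume $\deg c>0$. Consider the common zeros of $P(\xi)$, $c(\xi)$,
$P(\eta)$ and $\langle\xi,\eta\rangle$. The point $\xi$ runs over a set of
dimension $n-2$. If $\xi$ is outside the kernel of $P$, then $\eta$ runs over
a hyperplane section of $\mathcal V$, of dimension $n-2$. The kernel has
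dimension at most $n-3$, and over it $\eta$ has $n-1$ parameters. Hence the
zero set has codimension $4$, and the four homogeneous polynomials form a
regular sequence in any order.

(ii) If $\deg f\ne\deg c$, the two sides have different bidegrees, and
$f\equiv0$ by (i). Otherwise, on $\mathcal V\times\mathcal V$ we have
\[
  f(\xi)c(\eta)-c(\xi)f(\eta)=\langle\xi,\eta\rangle\,h(\xi,\eta).
\]
At $\eta=\xi$ the function $\langle\xi,\eta\rangle$ vanishes, and so do its
derivatives in $\eta$ along $\mathcal V$. Therefore $f\,dc-c\,df=0$ on the
smooth part of $\mathcal V$, and $f/c$ is constant there.
\end{proof}

Let each of $N_1$, $N_2$, $N_3$ be $M$ or $\hat M$. A \emph{trilinear form} is
an element of $N_1\otimes N_2\otimes N_3$ taken modulo the images of the
$D_i$. We denote the class of an element by the sign $\int$. An upper index on
$q$ or $p$ will show the number of the factor.

\begin{lemma}\label{l:gr}
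The graded space of the space of trilinear forms is $\cO$, where $\xi$,
$\eta$, $\zeta$ correspond to the three factors.
\end{lemma}

\begin{proof}
Let $N_3=\cD/\cD\Delta$ have the generator $e$. Integration by parts,
$W\otimes Ee\mapsto E^*W$, identifies the space of forms with
$(N_1\otimes N_2)/\Delta^*(N_1\otimes N_2)$. Neither this map nor its inverse
raises the order. On the graded ring of $N_1\otimes N_2$, the operator
$\Delta^*$ acts as the injective multiplication by $2\langle\xi,\eta\rangle$.
So the graded space of the cokernel is the cokernel of this multiplication.
\end{proof}

Thus a nonzero form has a nonzero homogeneous \emph{symbol} in $\cO$. An
element of $M\otimes M$ whose leading symbol is nonzero in $\cO$ does not lie
in $\ell(M\otimes M)$.

\begin{lemma}\label{l:wedge}
Let $\alpha,\beta\in M$, $\beta\ne0$, and let $E\in\cD$ have a symbol $e$ not
divisible by $P$. If $E(\alpha\wedge\beta)\in\ell(M\otimes M)$, then
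$\alpha\in\cF\beta$.
\end{lemma}

\begin{proof}
Suppose not. Subtracting a multiple of $\beta$ from $\alpha$, we may assume
that their symbols $a$ and $b$ are not proportional modulo $P$. The leading
symbol of $E(\alpha\wedge\beta)$ is then
$e(\xi+\eta)\bigl(a(\xi)b(\eta)-b(\xi)a(\eta)\bigr)$. It is nonzero in $\cO$
by Lemma~\ref{l:alg}.
\end{proof}

\section{The second variation}\label{s:var}

For $E=\sum a_\sigma D_\sigma$ put $\delta E=\sum(\delta a_\sigma)D_\sigma$.
This is an operator with coefficients in $M$; it maps any $\cD$-module $N$ to
$M\otimes N$. The operation $\delta$ obeys the Leibniz rule for compositions
and commutes with $*$. Define
\[
  F''=(\delta\ell)q=\sum_{\sigma,\tau}
     \frac{\partial^2F}{\partial u_\sigma\partial u_\tau}\,
     q_\sigma\otimes q_\tau,\qquad
  v(q^1,q^2;p^3)=\int p^3\,F''(q^1,q^2).
\]
Then $v=0$ if and only if $F''\in\ell(M\otimes M)$. If $v\ne0$, we denote its
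symbol by $V(\xi,\eta)$. Since $V$ stays nonzero under an extension of $\cF$,
the condition $v\ne0$ is not affected by shrinking the neighbourhood.

Call $W\in M\otimes M$ \emph{admissible} if it is symmetric and has order at
most $2$ in each factor. The element $F''$ is admissible.

\begin{lemma}\label{l:red}
An admissible $W$ can be written as $W=\ell g+W_0$, where
\begin{equation}\label{e:g}
  g=g^{ij}q_i\otimes q_j+h^i(q_i\otimes q+q\otimes q_i)+h\,q\otimes q,
  \qquad g^{ij}=g^{ji},
\end{equation}
and $W_0$ is either zero or admissible with a leading symbol that is nonzero
in $\cO$.
\end{lemma}

\begin{proof}
Suppose that the leading symbol of $W$ vanishes in $\cO$. Then it equals
$2\langle\xi,\eta\rangle g_0$ in the bigraded domain
$\cF[\xi,\eta]/(P(\xi),P(\eta))$. Here $g_0$ is symmetric and has degree at
most $1$ in each variable, so it is the symbol of some $g$ of the
form~\eqref{e:g}. The element $\ell g$ is admissible, because its terms of
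order $3$ in one factor are reduced by $\ell q=0$. Now $W-\ell g$ has lower
order, and we repeat the step.
\end{proof}

So $V$ is symmetric and has degree at most $2$ in each of $\xi$ and $\eta$.

\begin{proposition}\label{p:fact}
Let $v\ne0$, and let $C$ be a reduced operator of order $k>0$ in one of the
four spaces. Then the space is $\cS$ or $\cH$, and $k=2$, $\tilde C=C^*$.
Moreover,
\begin{align}
  F''&=\ell g+\lambda\,Cq\otimes Cq &&\text{if }C\in\cS,\label{e:fS}\\
  F''&=\ell g+C^*(\lambda\,q\otimes q)&&\text{if }C\in\cH,\label{e:fH}
\end{align}
with $0\ne\lambda\in\cF$ and $g$ of the form~\eqref{e:g}.
\end{proposition}

\begin{proof}
The space $\bar\cR$ reduces to $\cR$ by the map $C\mapsto\tilde C^*$. Applying
$\delta$ to~\eqref{e:int}, we get
\begin{equation}\label{e:dint}
  \delta\Delta'\circ C+\Delta'\circ\delta C
   =\delta\tilde C\circ\Delta+\tilde C\circ\delta\Delta .
\end{equation}
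Evaluate this on the generator annihilated by $\Delta$, multiply by the
generator annihilated by $\Delta'^*$, and apply $\int$. The two middle terms
drop out. For $\cR$, $\cS$ and $\cH$, respectively, we obtain
\begin{equation}\label{e:nat}
\begin{aligned}
  v(q^1,Cq^2;p^3)&=v(q^1,q^2;\tilde C^*p^3),\\
  v(q^1,q^3;Cq^2)&=v(q^1,q^2;\tilde C^*q^3),\\
  v(q^1,Cp^2;p^3)&=v(q^1,\tilde C^*p^3;p^2).
\end{aligned}
\end{equation}
The symbols give the following identities in $\cO$, valid also for $k=0$:
\begin{align}
  V(\xi,\eta)\,c(\eta)&=V(\xi,\eta)\,c(-\zeta),\label{e:sR}\\
  V(\xi,\zeta)\,c(\eta)&=V(\xi,\eta)\,c(-\zeta),\label{e:sS}\\
  V(\xi,\eta)\,c(\eta)&=V(\xi,\zeta)\,c(-\zeta).\label{e:sH}
\end{align}
Let $j\le2$ be the least $\eta$-degree of a nonzero bihomogeneous component of
$V$. By Lemma~\ref{l:alg}(i), the least $\eta$-degree in
$V(\xi,\eta)c(\xi+\eta)$ is also $j$.

\emph{The space $\cR$.} On the left of~\eqref{e:sR} all $\eta$-degrees are at
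least $j+k>j$. This is a contradiction.

\emph{Odd $k$.} Consider $V(\xi,\eta)c(\zeta)$ for $\cS$ and
$V(\xi,\eta)c(\xi)c(\eta)$ for $\cH$. This is a nonzero element of $\cO$,
fixed by the transposition of $\xi$ and $\eta$. By~\eqref{e:sS}
or~\eqref{e:sH}, it changes sign under the transposition of $\eta$ and
$\zeta$. This is impossible, since the product of the two transpositions has
order three.

\emph{Even $k$, the space $\cS$.} On the left of~\eqref{e:sS} all
$\eta$-degrees are at least $k$. Hence $j=k=2$, and by symmetry $V$ has
bidegree $(2,2)$. Put $f(\xi)=V(\xi,\xi)$. The component of~\eqref{e:sS} of
$\eta$-degree $2$, and its mirror image, read
\[
  V(\xi,\eta)c(\xi)=f(\xi)c(\eta),\qquad V(\xi,\eta)c(\eta)=f(\eta)c(\xi).
\]
Thus $f(\xi)c(\eta)^2=f(\eta)c(\xi)^2$. By Lemma~\ref{l:alg},
$f\equiv\lambda c^2$ and
\begin{equation}\label{e:VS}
  V=\lambda\,c(\xi)c(\eta).
\end{equation}

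\emph{Even $k$, the space $\cH$.} Put $U(\xi,\zeta)=V(\xi,-\xi-\zeta)$. It has
degree at most $2$ in $\zeta$, and~\eqref{e:sH} becomes
$U(\xi,\zeta)c(\xi+\zeta)=V(\xi,\zeta)c(\zeta)$. Comparing the least
$\zeta$-degrees as above, we find that $k=2$, that $U$ is homogeneous of
degree $2$ in $\zeta$, and that
\[
  U(\xi,\zeta)c(\xi)=V(\xi,0)c(\zeta).
\]
Hence $V(\xi,0)\ne0$, so the total degree of $V$ is at most $2$. Therefore
$U=f(\zeta)$ with $f$ quadratic, and $V(\xi,0)=U(\xi,-\xi)=f(\xi)$.
Lemma~\ref{l:alg}(ii) gives
\begin{equation}\label{e:VH}
  V=\lambda\,c(\zeta).
\end{equation}

\emph{The equality $\tilde C=C^*$.} The operator $E=C-\tilde C^*$ has order at
most $1$ and satisfies $\Delta'E=-E^*\Delta$. Order $1$ has been excluded. If
$E$ is a function, the symbols give $E=-E$. So $E=0$.

\emph{The factorization.} Let $w$ be the form $\int\lambda\,Cq^1\,Cq^2\,p^3$
for $\cS$, and $\int\lambda\,q^1q^2\,Cp^3$ for $\cH$. It has the symbol $V$
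and comes from an admissible element, namely the last term of~\eqref{e:fS}
or~\eqref{e:fH}. Since $\tilde C^*=C$, it satisfies the same
identity~\eqref{e:nat} as $v$. If $v-w$ were nonzero, Lemma~\ref{l:red} and
the argument above would apply to it. Its symbol would then have the
form~\eqref{e:VS} or~\eqref{e:VH}, although its order is lower than that of
$v$. So $v=w$, and Lemma~\ref{l:red} gives~\eqref{e:fS} and~\eqref{e:fH}.
\end{proof}

\begin{example}
For the dKP equation, $F''=D_x^2(q\otimes q)$ and $V=\zeta_x^2$. This
is~\eqref{e:fH} with $C=D_x^2$, $\lambda=1$ and $g=0$.
\end{example}

\section{Connections and contact transformations}\label{s:conn}

On a $\cD$-module $N$ we consider connections
$\bd\colon N\to\Lambda^1(\cE)\otimes N$ whose contraction with a total vector
field is the given action of that field. This requirement does not depend on
the contact chart. In a chart,
\[
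  \bd=dx^i\otimes D_i+\nabla,\qquad \nabla\colon N\to M\otimes N .
\]
Cartan's formula gives $i_Y\bd^2=[Y,\bd]$ for a total field $Y$. Hence the
curvature takes values in $\Lambda^2M\otimes N$ if and only if $\nabla$
commutes with the $D_i$. A flat connection commutes with the total derivatives
of every contact chart.

We treat two situations together:
\begin{itemize}
\item $v=0$, $\Delta=\ell$ and $J=\cD\ell$;
\item $v\ne0$, $C\in\cA(\Delta,\Delta')$ is reduced of order $2$, and
  $J=\cD\Delta+\cD C$.
\end{itemize}
Let $N=\cD/J=\cD\varkappa$. In the second case $N$ is the cokernel of the map
$\cD/\cD\Delta'\to\cD/\cD\Delta$ defined by $C$. On the graded rings this map
is the injective multiplication by $c$, so the graded ring of $N$ is
$\cF[\xi]/(P,c)$. In both cases $\varkappa$ and the $D_i\varkappa$ are
linearly independent. The space $J_2$ of operators of order at most $2$ in $J$
is $\cF\ell$ or $\cF\Delta\oplus\cF C$, respectively.

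As in the linearization method of Kumei and Bluman~\cite{KB}, the new
independent variables will be read off from a linear system, here the system
$J\varkappa=0$.

\begin{proposition}\label{p:str}
Generically there exist a contact transformation and a function $\mu\ne0$ such
that, in the new coordinates, $J_2\mu$ has a basis of operators whose
coefficients depend on the independent variables only.
\end{proposition}

\begin{proof}
\emph{Step 1: injectivity.} The operators $\ell$ and $\ell^*$ are injective on
$M\otimes N$ by~\eqref{e:inj} or by Lemma~\ref{l:alg}(i). They are also
injective on $M\otimes M\otimes N$. There they act on symbols as
multiplication by $2\langle\xi,\xi'\rangle+2\langle\xi+\xi',\eta\rangle$. The
part of this element of least degree in $\eta$ is not a zero divisor, since
the graded ring is free over that of $M\otimes M$.

\emph{Step 2: a first-order operator.} Take $g$ from Lemma~\ref{l:red} if
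$v=0$, and from Proposition~\ref{p:fact} otherwise. Write $g=Gq$, where $G$ is
a first-order operator with coefficients in $M$. We claim that there is an
operator
\begin{equation}\label{e:gam}
  \Gamma=\gamma^iD_i+\gamma^0,\qquad
  \gamma^i=-g^{ij}q_j-h^iq,\quad \gamma^0\in M,
\end{equation}
such that
\begin{equation}\label{e:par}
  (\delta E+E\Gamma)\varkappa=0\qquad\text{for all }E\in J.
\end{equation}
It suffices to check~\eqref{e:par} on the generators of $J$.

First let $E=\Delta$. If $v=0$ or $C\in\cS$, take $\Gamma=-G$ and project the
second factor of $F''=\ell g$, or of~\eqref{e:fS}, to $N$. If $C\in\cH$,
then~\eqref{e:fH} means that
\[
  \delta\ell=\ell G+C^*\circ\lambda q+G_1\ell
\]
for an operator $G_1$ with coefficients in $M$. The third-order terms show
that $G_1+G$ has order $0$. The adjoint identity is
$\delta\ell^*=G^*\ell^*+\lambda q\,C+\ell^*G_1^*$, so we take $\Gamma=-G_1^*$.
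In each case $\Gamma$ has the form~\eqref{e:gam}.

Now let $E=C$. By~\eqref{e:int} and~\eqref{e:dint},
\[
  \Delta'(\delta C+C\Gamma)\varkappa
   =\tilde C(\delta\Delta+\Delta\Gamma)\varkappa=0,
\]
and Step 1 gives~\eqref{e:par}.

\emph{Step 3: flatness.} By~\eqref{e:par}, the formula
$\nabla(E\varkappa)=(\delta E+E\Gamma)\varkappa$, $E\in\cD$, defines a
connection on $N$ with $\nabla$ commuting with the $D_i$. Its curvature is a
$\cD$-linear map $N\to\Lambda^2M\otimes N$. Hence
$\Delta(\bd^2\varkappa)=0$, and $\bd^2=0$ by Step 1.

\emph{Step 4: new coordinates.} Put $\theta^i=dx^i+\gamma^i$. Then
\[
  \bd\varkappa=\theta^i\otimes D_i\varkappa+\gamma^0\otimes\varkappa .
\]
Applying $\bd$ once more, we get
$d\theta^i\otimes D_i\varkappa+d\gamma^0\otimes\varkappa\equiv0$ modulo the
forms $\theta^j$. So $d\theta^i\equiv0$ and $d\gamma^0\equiv0$. All these
forms involve finitely many coordinates, and the Frobenius theorem applies.
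Locally the $\theta^i$ span the same space as some $dX^1,\dots,dX^n$, and
$\gamma^0\equiv d\log\mu$ modulo the $dX^i$ for some function $\mu$.

By~\eqref{e:gam}, the $dX^i$ are combinations of $dx^j$, $du$ and $du_j$. So
the $X^i$ are functions on $J^1$. Since $\theta^i(D_j)=\delta^i_j$, the matrix
$(D_jX^i)$ is invertible and $q$ is independent of the $dX^i$. Modulo the
$dX^i$, the symmetry of $g^{ij}$ gives
\[
  dq=dx^i\wedge q_i\equiv(g^{ij}q_j+h^iq)\wedge q_i=h^i\,q\wedge q_i .
\]
Thus the system $\{dX^i,q\}$ on $J^1$ is integrable, and $q$ is proportional
to a form $dU-U_i\,dX^i$. Since $q$ is a contact form, $(X,U,U_i)$ is a
contact chart.

\emph{Step 5: the basis.} Let $\bar D_i$ be the total derivatives of the new
chart, and let $\bar\varkappa=\varkappa/\mu$. The annihilator of
$\bar\varkappa$ is $J\mu$, and $\bd\bar\varkappa\equiv0$ modulo the $dX^i$.
The $\bar D_i$ commute with $\bd$ and annihilate the $dX^j$. Hence
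$\bd(\bar D_\sigma\bar\varkappa)\equiv0$ for all $\sigma$. For
$\sum a_\sigma\bar D_\sigma\in J_2\mu$ it follows that
$\sum da_\sigma\otimes\bar D_\sigma\bar\varkappa\equiv0$. In other words,
$\sum Y(a_\sigma)\bar D_\sigma\in J_2\mu$ for every vector field $Y$ that
annihilates the $X^i$.

Take the reduced row echelon basis of $J_2\mu$ with respect to the monomials
$\bar D_\sigma$. Applying $Y$ to the coefficients of a basis element gives an
element of $J_2\mu$ with zero pivot entries, that is, zero. So these
coefficients are functions of $X$. Finally, recomputing $\Delta$ and $C$ in
the new chart multiplies $J$ on the right by a function, which we absorb in
$\mu$.
\end{proof}

\begin{corollary}\label{c:lin}
The equation $\cE$ is linearizable if and only if $v=0$.
\end{corollary}

\begin{proof}
Let $v=0$. In the chart of Proposition~\ref{p:str} we have $\ell\mu=\Phi A$,
where $\Phi\in\cF$ and the coefficients of $A$ depend on $x$ only. So
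$A\bar q=0$ for $\bar q=q/\mu$, and hence $A\,\delta\bar q=0$.
By~\eqref{e:inj}, $\delta\bar q=0$. This means that $\mu=\mu(x,u)$ and
$\bar q=\delta w$ for some $w(x,u)$. Then $\delta(Aw)=0$, so $Aw$ equals a
function of $x$ on $\cE$. This linear equation defines $\cE$.

Conversely, in a chart where $\cE$ is linear we have $\delta\ell=0$, and
$\nabla(Eq)=(\delta E)q$ defines a flat connection on $M$. Its vertical part
$\nabla$ in any other chart commutes with the total derivatives of that chart.
Hence there $0=\nabla(\ell q)=F''+\ell(\nabla q)$, and $v=0$.
\end{proof}

From now on $\cE$ is non-linearizable, so that $v\ne0$ in every contact chart.

\section{Recursion operators}\label{s:rec}

By Proposition~\ref{p:fact}, every element of $\cR$ or $\bar\cR$ is a function
$\nu$. Then $\tilde C=\nu$ in~\eqref{e:int}, so $\nu\in\cZ$. This proves
Theorem~\ref{t:main}(a). Proposition~\ref{p:fact} and Remark~\ref{r:auto} also
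give the second sentence of (b), the equality $\tilde C=C^*$ being obvious in
order $0$.

Suppose that $H\in\cH$ and $S\in\cS$ are both nonzero and reduced. Then $HS$
is a reduced element of $\cR$, so both have order $0$. This proves the
assertions $\cH=0$ in (d) and $\cS=0$ in (e). Further, a function $\mu\ne0$
lies in $\cS$ if and only if $\mu^{-1}$ lies in $\cH$. In that case
composition with these functions identifies $\cS$ and $\cH$ with $\cR=\cZ$.

\begin{example}
The bound on the rank cannot be lowered. The Liouville equation $u_{xy}=e^u$
has rank two and, as is well known, is not contact linearizable. For
$\ell=D_xD_y-e^u$ one has
\[
  D_y(D_x-u_x)D_x=(D_x-u_x)\ell,\qquad \ell(D_x+u_x)=D_x(D_x+u_x)D_y .
\]
So $(D_x+u_x)(D_x-u_x)D_x$ is a local recursion operator of order three.
\end{example}

\section{Lagrangian equations}\label{s:lag}

Let $\mu\in\cS$ be a nonzero function. Then $\mu\ell$ is self-adjoint on
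$\cE$. To prove Theorem~\ref{t:main}(c) we must extend this property off the
equation. We normalize $F$ so that $F=u_{nn}-F_0$, with $F_0$ independent of
$u_{nn}$. Then $P(e_n)=1$, where $e_n=(0,\dots,0,1)$.

Write $P=P^{ij}\xi_i\xi_j$ with $P^{ij}$ symmetric. Self-adjointness of
$\mu\ell$ means that $D_j(\mu P^{ij})=\mu F_{u_i}$ on $\cE$. Suppose that
$\delta\mu$ has order $r\ge3$ and symbol $m$. Applying $\delta$ and taking the
terms of order $r+1$, we get $P^{ij}\xi_j\,m\equiv0\pmod P$ for all $i$, which
is impossible. So $\mu$ depends on internal coordinates of order at most $2$.
Hence $K=\mu F$ is a function on $J^2$, affine in $u_{nn}$.

Put $\partial_\xi=\sum_{|\sigma|=2}\xi^\sigma\partial/\partial u_\sigma$ and
$\partial_\xi K=K^{ij}\xi_i\xi_j$ with $K^{ij}$ symmetric. Define
\[
  I^i=D_jK^{ij}-K_{u_i},\qquad Q(\xi)=\partial_\xi^2K .
\]
Then $\ell_K^*-\ell_K=2I^iD_i+D_i(I^i)$, and the $I^i$ vanish on $\cE$. We
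show that they vanish identically.

The function $I^i$ is affine in the third derivatives. The corresponding cubic
symbol is $\xi_j\partial_\xi K^{ij}=\frac14\,\partial Q/\partial\xi_i$. Since
$\delta I^i=0$ on $\cE$, all these partial derivatives are divisible by $P$
there. It follows that $Q$ is a multiple of $P^2$ on $\cE$. But $Q(e_n)=0$, so
$Q=0$ on $\cE$. Being affine in $u_{nn}$, $Q$ equals $Q_1F$, where
$Q_1=\partial_\xi^2\mu$ does not depend on $u_{nn}$.

Let $Y_i$ be the derivative of the vector field $\partial_\xi$ with respect to
$\xi_i$. On $F=0$ we have
\[
  \partial_\xi^3K=Q_1P,\qquad
  \frac{\partial}{\partial\xi_i}\,\partial_\xi^3K=3Y_i(Q_1F)
   =3Q_1\frac{\partial P}{\partial\xi_i}.
\]
Hence $Q_1/P^2$ does not depend on $\xi$. As $Q_1(e_n)=0$, we conclude that
$Q_1=0$. So $Q=0$ identically.

Thus $I^i=D_j'K^{ij}-K_{u_i}$, where
$D_j'=\partial_{x^j}+u_j\partial_u+u_{jl}\partial_{u_l}$, and
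$\xi_j\partial_\xi K^{ij}=0$. Taking $\xi=e_n$, we see that $K^{in}$ does not
depend on $u_{nn}$. So $I^i$ is affine in $u_{nn}$, and $I^i=s^iF$ with $s^i$
independent of $u_{nn}$. On the other hand,
\[
  \xi_i\partial_\xi I^i=D_j'(\xi_i\partial_\xi K^{ij})
   +\xi_i\xi_j\xi_lK^{ij}_{u_l}-\xi_i\,\partial_\xi K_{u_i}=0 .
\]
On $F=0$ this reads $s^i\xi_i\,P=0$, whence $s^i=0$. Therefore
$\ell_K^*=\ell_K$ identically. By the Helmholtz
criterion~\cite[Sec.~5.4]{Ol}, $K$ is locally an Euler--Lagrange expression.
This proves (c).

\begin{example}
The Pleba\'nski equation $u_{xz}+u_{ty}+u_{tt}u_{xx}-u_{tx}^2=0$ has a
self-adjoint linearization and the nondegenerate symbol
\[
  P=\xi_x(\xi_z+u_{tt}\xi_x-u_{tx}\xi_t)+\xi_t(\xi_y+u_{xx}\xi_t-u_{tx}\xi_x).
\]
The symbol of $F''$ is $(\xi_t\eta_x-\xi_x\eta_t)^2$. It is nonzero when $\xi$
and $\eta$ span the null plane on which both brackets vanish, so $v\ne0$.
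Hence all four spaces equal $\mathbb R$. The local solution $\Phi=p$ found
in~\cite{KVV} is the only one up to a factor, and the nonlocal variable used
there for the second operator cannot be avoided.
\end{example}

\begin{example}
Consider the ABC equation
\[
  \alpha_1u_1u_{23}+\alpha_2u_2u_{13}+\alpha_3u_3u_{12}=0
\]
with nonzero constants $\alpha_i$. For $\beta\in\mathbb R^3$ put
\[
  T_\beta(\xi,\eta)=\beta_1\xi_1\eta_2\eta_3+\beta_2\xi_2\eta_1\eta_3
   +\beta_3\xi_3\eta_1\eta_2 .
\]
If $T_\beta=0$ in $\cO$, then $T_\beta\equiv\langle\xi,\eta\rangle\,l(\eta)$
modulo $P(\eta)$, with $l$ linear. Substituting two different basis vectors
for $\xi$ and $\eta$ gives $l=0$, and so $\beta=0$. Hence
$V=T_\alpha(\xi,\eta)+T_\alpha(\eta,\xi)$ is nonzero. It has degree three,
which excludes~\eqref{e:VS} and~\eqref{e:VH}. For order $0$,
\eqref{e:sH} requires the vanishing of
\[
  V(\xi,\eta)-V(\xi,\zeta)=T_\beta(\eta,\xi),\qquad
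  \beta_i=3\alpha_i-\alpha_1-\alpha_2-\alpha_3 .
\]
So a local Hamiltonian or symplectic structure exists only in the Lagrangian
case $\alpha_1=\alpha_2=\alpha_3$. This complements~\cite{Kr2}, where nonlocal
structures are found for other values of the parameters.
\end{example}

\section{Symplectic structures}\label{s:sym}

Let $C\in\cS$ have order $2$. Pass to the chart of Proposition~\ref{p:str},
and let $A$, $B$ be the basis of $J_2\mu$. Their symbols $a$ and $b$ span the
same space as $P$ and $c$. Interchanging $A$ and $B$ if necessary and
multiplying $F$ by a function, we may write $\ell\mu=A+\Psi B$ with
$\Psi\in\cF$. Then $b$ is not a multiple of $P$.

For $\bar q=q/\mu$ we have $(A+\Psi B)\bar q=0$ and $B\bar q\ne0$. Applying
$\delta$, we get
\[
  \delta\Psi\wedge B\bar q+\ell(\mu\,\delta\bar q)=0 .
\]
By Lemma~\ref{l:wedge}, $\delta\Psi\in\cF B\bar q$. Then $\delta\bar q=0$
by~\eqref{e:inj}, so $\bar q=\delta w$ for some $w(x,u)$. Put $z=Bw$. We have
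$\delta z\ne0$ and $\delta\Psi\in\cF\,\delta z$. Hence generically
$\Psi=f_z(x,z)$ for some $f$, and $\delta\bigl(Aw+f(x,Bw)\bigr)=0$. Adding a
function of $x$ to $f$, we see that $\cE$ is the equation $Aw+f(x,Bw)=0$.

Take $w$ as the new unknown. Now $\ell=A+f_zB$, and $J_2$ is spanned by $A$
and $B$. So $C\equiv\nu B$ modulo $\ell$, with $\nu\in\cF$. By
Proposition~\ref{p:fact}, $\ell^*\nu B=B^*\nu\ell$, that is,
\begin{equation}\label{e:nu}
  A^*\nu B=B^*\nu A .
\end{equation}
Suppose that $\delta\nu\ne0$, and let $m(\xi)$ be its symbol. Applying
$\delta$ to~\eqref{e:nu} and taking the leading symbols, we get
\[
  \bigl(a(\xi+\eta)b(\eta)-b(\xi+\eta)a(\eta)\bigr)m(\xi)\equiv0
  \pmod{P(\xi)} .
\]
Consider the part of degree $2$ in $\eta$. Since $a(\eta)$ and $b(\eta)$ are
independent, it gives $b(\xi)m(\xi)\equiv0$, a contradiction. So $\nu=\nu(x)$.
Replacing $B$ by $\nu B$ and changing $f$ accordingly, we arrive
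at~\eqref{e:S}. The function $f$ is not affine, because $\cE$ is not
linearizable.

Conversely, for~\eqref{e:S} we have $\ell^*B=A^*B+B^*f_zB=B^*\ell$. The symbol
of $F''$ is $f_{zz}\,b(\xi)b(\eta)$, which is nonzero in $\cO$. So the
equation is non-linearizable and $B$ is a symplectic structure.

It remains to prove uniqueness. Let $C_1,C_2\in\cS$ have order $2$.
By~\eqref{e:fS},
\[
  \lambda_1C_1q\otimes C_1q-\lambda_2C_2q\otimes C_2q\in\ell(M\otimes M).
\]
The symbol at $\eta=\xi$ gives $\lambda_1c_1^2\equiv\lambda_2c_2^2\pmod P$.
Hence $\lambda_1/\lambda_2=\nu^2$ for some $\nu\in\cF$. The element above is
then $\lambda_2$ times the symmetric product of $(\nu C_1-C_2)q$ and
$(\nu C_1+C_2)q$. If both were nonzero, its leading symbol would be nonzero at
$\eta=\xi$, hence in $\cO$. So $C_2q=\nu C_1q$ for a suitable sign of $\nu$.
Then $[\ell^*,\nu]C_1q=0$. The commutator has order at most $1$, so its symbol
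cannot be a nonzero multiple of $P$. Therefore it vanishes, and $\nu\in\cZ$.

\begin{example}
The equations
\[
  w_{yy}-w_{tx}+\tfrac12w_{xx}^2=0,\qquad w_{xy}=e^{w_{tt}}
\]
have the form~\eqref{e:S}. Up to a constant factor, their only local
symplectic structures are $D_x^2$ and $D_t^2$, respectively. They have no
local Hamiltonian structures.
\end{example}

\section{Hamiltonian structures}\label{s:ham}

Let $C\in\cH$ have order $2$. In the chart of Proposition~\ref{p:str}, denote
the basis of $J_2\mu$ by $A^*$, $B^*$. Then $\ell^*\mu=\Phi A^*+\Psi B^*$ with
$\Phi,\Psi\in\cF$, and we may assume that $\Phi\ne0$. The symbol of $B$ is
then not a multiple of $P$. Replacing $F$ by $\mu F$, we get
$\ell=A\Phi+B\Psi$.

Apply $\delta$ to $A(\Phi q)+B(\Psi q)=0$ and substitute
$A=(\ell-B\Psi)\Phi^{-1}$. The result is
\[
  \ell\bigl(\Phi^{-1}\delta\Phi\wedge q\bigr)
   +B\bigl(\Phi\,\delta(\Psi/\Phi)\wedge q\bigr)=0 .
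\]
By Lemma~\ref{l:wedge}, $\delta(\Psi/\Phi)\in\cF q$. Then $\delta\Phi\in\cF q$
by~\eqref{e:inj}. So $\Phi$ and $\Psi$ depend on $x$ and $u$ only. Choose
$w(x,u)$ and $f(x,w)$ with $\delta w=\Phi q$ and $\delta f=\Psi q$. Then
$\delta(Aw+Bf)=0$, so $Aw+Bf$ is a function of $x$ on $\cE$. By the
Cauchy--Kovalevskaya theorem, this function is generically of the form
$Bf_0(x)$, and we absorb $f_0$ in $f$. Thus $\cE$ is the equation
$Aw+Bf(x,w)=0$.

Take $w$ as the new unknown. Now $\ell=A+B\circ f_w$, and $C\equiv\nu B^*$
modulo $\ell^*$. By Proposition~\ref{p:fact}, $\ell\nu B^*=B\nu\ell^*$, that
is, $A\nu B^*=B\nu A^*$. This is~\eqref{e:nu} for the pair $A^*$, $B^*$, so
$\nu=\nu(x)$. Replacing $B$ by $B\nu$ and $f$ by $f/\nu$, we arrive
at~\eqref{e:H}. Again $f$ is not affine.

Conversely, for~\eqref{e:H} we have $\ell B^*=AB^*+Bf_uB^*=B\ell^*$. The
symbol of $F''$ is $f_{uu}\,b(\zeta)$, where $b$ is the symbol of $B$, and it
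is nonzero in $\cO$. So the equation is non-linearizable and $B^*$ is a
Hamiltonian structure.

Finally, let $C_1,C_2\in\cH$ have order $2$. By~\eqref{e:fH},
\[
  \int q^1q^2\,(\lambda_1C_1-\lambda_2C_2)p^3=0 .
\]
By Lemmas~\ref{l:alg} and~\ref{l:gr}, this forces $C_2p=\nu C_1p$ with
$\nu=\lambda_1/\lambda_2$. Then $[\ell,\nu]C_1p=0$, and $\nu\in\cZ$ as in the
previous section. The proof of Theorem~\ref{t:main} is complete.\qed

\begin{example}
The dKP equation~\eqref{e:dkp} is~\eqref{e:H} with $A=D_y^2-D_tD_x$,
$B=D_x^2$ and $f=u^2/2$. The Boyer--Finley equation $u_{xy}=(e^u)_{tt}$ has
the same form with $A=D_xD_y$, $B=D_t^2$ and $f=-e^u$. Up to a constant
factor, $D_x^2$ and $D_t^2$ are their only local Hamiltonian structures.
Neither equation has a local symplectic structure. In particular, neither is
contact equivalent to a Lagrangian equation.
\end{example}

\begin{example}
The two normal forms are related by a differential substitution. If $w$
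solves~\eqref{e:S}, then $u=Bw$ solves $A^*u+B^*f(x,u)=0$. This equation has
the form~\eqref{e:H}, and the symplectic operator $B$ of the first equation is
the Hamiltonian operator of the second. For the dKP equation all three types
occur. Equation~\eqref{e:dkp} is of type (e). The substitution $u=w_x$ leads
to the Lagrangian equation $w_{yy}-w_{tx}+w_xw_{xx}=0$, of type (c). The
substitution $u=w_{xx}$ leads to $w_{yy}-w_{tx}+\frac12w_{xx}^2=0$, of type
(d).
\end{example}

\section{Concluding remarks}

The excluded linearizable case belongs to linear theory. In a linear chart
$\delta\Delta=\delta\Delta'=0$. Then~\eqref{e:dint} and~\eqref{e:inj} show
that every element of the four spaces has a representative with coefficients
depending on $x$ only.

Theorem~\ref{t:main} concerns local operators of analytic scalar equations of
the second order, and its normal forms hold generically. It says nothing about
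nonlocal operators or about systems. The KP equation has the
shape~\eqref{e:H} with $A$ of order four, but it lies outside the theorem. The
proof of Proposition~\ref{p:fact} uses the bigrading of $\cO$, which is
special to the second order. We do not know the corresponding classification
for higher orders.

\end{document}
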